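\documentclass{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\dot H^{1/2}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The optimal range for the gain of half a derivative in averaging lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents $1<p_0,q_0,p_1,q_1<\infty$ for which, in dimension $n\geq 2$, the bounds $f\in L^{p_0}_xL^{q_0}_v$ and $v\cdot\nabla_xf\in L^{p_1}_xL^{q_1}_v$ force the velocity averages of $f$ to lie in $\Hh$. We do so both on the whole space and for compactly supported densities. This answers a question of Ars\'enio and Lerner, whose duality principle turns out to be one end of a one-parameter family of estimates. The proof combines their energy inequality with the chain rule along characteristics and the X-ray estimate of Drury and Christ.
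\par
We also show that the duality principle fails between $L^1$ and $L^\infty$, and we prove in every dimension the gain of almost half a derivative in $L^p_xL^2_v$ anticipated by Ars\'enio and Masmoudi.
\end{abstract}

\maketitle

\section{Introduction}

The stationary kinetic transport equation
\begin{equation*}
Tf:=v\cdot\nabla_xf(x,v)=g(x,v),\qquad (x,v)\in\R^n\times\R^n,
\end{equation*}
controls the density $f$ in only one direction for each velocity. Nevertheless, Golse, Lions, Perthame and Sentis \cite{glps} found that, if $f,g\in L^2_{x,v}$ and $f$ is compactly supported in $v$, the velocity average $\tilde f(x)=\int f(x,v)\,dv$ satisfies
\begin{equation}\label{half}
\tilde f\in\Hh(\R^n).
\end{equation}
We assume throughout that $n\geq2$. Half a derivative is then regarded as the largest gain that averaging alone can produce (see \cite{a15,am}), and one would like to know when it is attained.

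Ars\'enio and Masmoudi \cite{am} obtained \eqref{half} for $f,g\in L^p_xL^{p'}_v$ with $\frac{2n}{n+1}<p\leq2$. Ars\'enio and Lerner \cite{al} then allowed two different spaces,
\begin{equation}\label{bounds}
f\in X_0:=L^{p_0}(\R^n_x;L^{q_0}(\R^n_v)),\qquad Tf\in X_1:=L^{p_1}(\R^n_x;L^{q_1}(\R^n_v)).
\end{equation}
Their energy method gives \eqref{half} for compactly supported $f$ whenever $X_0$ and $X_1$ are reflexive and dual to each other. The commutator method of Jabin, Lin and Tadmor \cite{jlt} and the later work of Zhu \cite{zhu} reach half a derivative under duality assumptions of the same kind. Using dispersion, \cite[Theorem 4.3]{al} also covers certain exponents whose harmonic mean is $2$, provided that $Tf$ belongs in addition to one of the spaces of \cite{am}. The following problem is raised in \cite{al}.
\begin{center}
\medskip
\begin{minipage}{0.9\textwidth}
Find all exponents $1<p_0,q_0,p_1,q_1<\infty$ for which \eqref{bounds} implies \eqref{half}.
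\end{minipage}
\medskip
\end{center}

We solve this problem completely. For $0\leq\theta\leq1$, put
\begin{equation*}
\frac1{p_\theta}=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad
\frac1{q_\theta}=\frac{1-\theta}{q_0}+\frac\theta{q_1}.
\end{equation*}
On the whole space, \eqref{bounds} implies \eqref{half} if and only if $\frac{q_0}{p_0}\geq\frac{n-1}n$ and some $\theta$ satisfies
\begin{equation}\label{G}
\frac12\leq\theta\leq1,\qquad \frac1{p_\theta}=\frac12+\frac{2\theta-1}{2n},\qquad \frac1{p_\theta}+\frac1{q_\theta}\leq1.
\end{equation}
In that case we have
\begin{equation}\label{main}
\|\tilde f\|_{\Hh}\leq C\|f\|_{X_0}^{1-\theta}\|Tf\|_{X_1}^{\theta}.
\end{equation}
For compactly supported densities, \eqref{bounds} implies \eqref{half} if and only if some $\theta$ satisfies
\begin{equation}\label{L}
\frac12\leq\theta\leq1,\qquad \frac1{p_\theta}\leq\frac12+\frac{2\theta-1}{2n},\qquad \frac1{p_\theta}+\frac1{q_\theta}\leq1,\qquad q_\theta\geq2,
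\end{equation}
together with $(n,\theta,q_\theta)\neq(2,1,2)$.

The duality principle of \cite{al} is the case $\theta=\frac12$. At the other end, $\theta=1$ gives the exponent $p=\frac{2n}{n+1}$, which is missing from \cite{am}. In between, the harmonic mean proposed in \cite{al} has to be replaced by a weighted one. For example, if $n=2$, the bounds $f\in L^2_xL^{10/3}_v$ and $Tf\in L^{3/2}_xL^{5/2}_v$ imply \eqref{half}, with $\theta=\frac34$. None of the results above applies to this pair, even locally.

We prove \eqref{main} in Section \ref{s:chain}. The new step is a Gagliardo--Nirenberg inequality for $T$, which shows that $f$ automatically belongs to the dual of $X_1$, so that the energy inequality of \cite{al} applies. In Section \ref{s:range} we construct the matching examples and obtain the two characterizations, Theorems \ref{t:global} and \ref{t:local}.

Section \ref{s:end} deals with the exponents $1$ and $\infty$ and supplies the counterexamples asked for in \cite{al}. This decides \eqref{main}, for compactly supported densities, for all exponents in $[1,\infty]$ with one exception: we leave open the case $\theta=\frac12$, $(p_0,p_1)=(1,\infty)$, $q_0,q_1>1$.

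Finally, Section \ref{s:plane} concerns densities with $f,Tf\in L^p_xL^2_v$. For $p=\frac43$, the regularity $\tilde f\in W^{s,p}$ was obtained in \cite{am} for $s<\frac n{4(n-1)}$, and all $s<\frac12$ were expected there for $p=\frac{2n}{n+1}$. We obtain all $s<\frac12$ for $\frac43\leq p\leq2$, in every dimension.

\section{The chain rule and the X-ray transform}\label{s:chain}

All densities are real-valued, locally integrable, and vanish for $v$ outside the closed unit ball $B$. Other compact sets of velocities reduce to this one by dilation, and a weight $\varphi\in L^\infty_c(\R^n_v)$ can be absorbed into $f$. Implicit constants depend only on fixed parameters. For $u\in L^1_{\rm loc}$ we set
\begin{equation*}
\|u\|_{\Hh}^2=c_n\iint\frac{|u(x)-u(y)|^2}{|x-y|^{n+1}}\,dxdy,
\end{equation*}
with $c_n$ chosen so that this equals $\||D|^{1/2}u\|_{L^2}^2$ for $u\in L^2$. By Fatou's lemma, $f\mapsto\|\tilde f\|_{\Hh}$ is lower semicontinuous for convergence in $L^1_{\rm loc}$.

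We parametrize the characteristics by
\begin{equation*}
\Sigma=\{(y,v):0<|v|\leq1,\ y\perp v\},\qquad d\sigma=|v|\,dydv,
\end{equation*}
so that $dxdv=dt\,d\sigma$ when $x=y+tv$. A function $\Phi$ on $\Sigma$ is identified with $\Phi(\pi_vx,v)$, where $\pi_v$ is the orthogonal projection onto $v^\perp$. Recall that, for $f,g\in L^1_{\rm loc}$, one has $Tf=g$ if and only if, on almost every characteristic, $t\mapsto f(y+tv,v)$ has a locally absolutely continuous representative with derivative $g(y+tv,v)$. We always use this representative.

We rely on two known results. The first is the energy inequality \cite[Theorem 2.3]{al}: if $1<p,q<\infty$ and $f\in L^{p'}_xL^{q'}_v$ is compactly supported, with $Tf\in L^p_xL^q_v$, then
\begin{equation}\label{energy}
\|\tilde f\|_{\Hh}^2\leq C_{n,p,q}\|f\|_{L^{p'}_xL^{q'}_v}\|Tf\|_{L^p_xL^q_v}.
\end{equation}
The second is the X-ray estimate of Drury \cite{drury} and Christ \cite{christ}:
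\begin{equation}\label{xray}
\int_{S^{n-1}}\int_{\omega^\perp}\Big|\int_\R\phi(y+t\omega)\,dt\Big|^{n+1}dyd\omega\leq C_n\|\phi\|_{L^{\frac{n+1}2}(\R^n)}^{n+1}.
\end{equation}
The X-ray transform has been used for averaging lemmas by Jabin and Vega \cite{jv}, and its link with the kinetic Strichartz estimates of Castella and Perthame \cite{cp} is known (see \cite{bbi}). Our first lemma is the form of this link that we need.

In the next two lemmas, $A=\{\frac12<|v|\leq1\}$, $0\leq\kappa\leq\frac1n$, and $\Omega\subset\R^n_x$ is a ball. If $\kappa=\frac1n$, we also allow $\Omega=\R^n$. Constants may depend on the radius of $\Omega$ only when $\kappa<\frac1n$.

\begin{lem}\label{l:strichartz}
Let $2\leq c<\infty$, and let $\Phi\geq0$ be a function on $\Sigma$ vanishing for $v\notin A$. Then
\begin{equation*}
\|\Phi\|_{L^{\frac c{1-\kappa}}(\Omega;L^{\frac c{1+\kappa}}_v)}\lesssim\|\Phi\|_{L^c(\sigma)}.
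\end{equation*}
\end{lem}

\begin{proof}
Suppose first that $\kappa=\frac1n$, and put $H=\Phi^{cn/(n+1)}$. Since $|v|\approx1$ on $A$, H\"older's inequality and \eqref{xray} give, for every $\phi\geq0$,
\begin{equation*}
\iint\phi H\,dxdv=\int_\Sigma H(y,v)\int_\R\phi(y+tv)\,dt\,d\sigma\lesssim\|H\|_{L^{\frac{n+1}n}(\sigma)}\|\phi\|_{L^{\frac{n+1}2}}.
\end{equation*}
Hence $\|\int H\,dv\|_{L^{(n+1)/(n-1)}}\lesssim\|H\|_{L^{(n+1)/n}(\sigma)}$, which is the claim. If $\kappa=0$, the claim holds because each characteristic with $v\in A$ spends a time at most $2\operatorname{diam}\Omega$ in $\Omega$. The other values of $\kappa$ follow by H\"older's inequality.
\end{proof}

The lemma is useful because, as in the classical proof of the Gagliardo--Nirenberg inequality, the chain rule bounds $f$ by a function which is constant along characteristics.

\begin{lem}\label{l:GN}
Let $\frac12<\theta\leq1$ and $1\leq p_0,q_0,p_1,q_1\leq\infty$ satisfy
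\begin{equation}\label{critical}
\frac1{p_\theta}=\frac12+\kappa\Big(\theta-\frac12\Big),\qquad \frac1{q_\theta}=\frac12-\kappa\Big(\theta-\frac12\Big).
\end{equation}
Then $1<p_1,q_1<\infty$. If $f$ satisfies \eqref{bounds} and vanishes outside $\Omega\times A$, then
\begin{equation}\label{J}
\mathcal J(y,v)=\int_\R\big(|f|^{\frac{1-\theta}\theta}|Tf|\big)(y+tv,v)\,dt
\end{equation}
belongs to $L^{2\theta}(\sigma)$. If, moreover, $f$ is compactly supported, then
\begin{equation}\label{GN}
\|f\|_{L^{p_1'}_xL^{q_1'}_v}\lesssim\|f\|_{X_0}^{2-2\theta}\|Tf\|_{X_1}^{2\theta-1}.
\end{equation}
\end{lem}

\begin{proof}
The relations \eqref{critical} can be rewritten as
\begin{equation}\label{segment}
\frac1{p_1'}=\frac{1-\theta}\theta\cdot\frac1{p_0}+\frac{2\theta-1}\theta\cdot\frac{1-\kappa}2,\qquad
\frac1{q_1'}=\frac{1-\theta}\theta\cdot\frac1{q_0}+\frac{2\theta-1}\theta\cdot\frac{1+\kappa}2.
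\end{equation}
The weights $\frac{1-\theta}\theta\geq0$ and $\frac{2\theta-1}\theta>0$ add up to $1$, and $0<\frac{1\pm\kappa}2<1$. Thus $1<p_1,q_1<\infty$.

Put $\mathcal N=\|f\|_{X_0}^{1-\theta}\|Tf\|_{X_1}^\theta$ and $h=|f|^{\frac{1-\theta}\theta}|Tf|$. By H\"older's inequality,
\begin{equation*}
\|h\|_{L^{\theta p_\theta}_xL^{\theta q_\theta}_v}=\big\||f|^{1-\theta}|Tf|^\theta\big\|_{L^{p_\theta}_xL^{q_\theta}_v}^{1/\theta}\leq\mathcal N^{1/\theta}.
\end{equation*}
Let $c\in[2,\infty)$ be the exponent conjugate to $2\theta$. Dividing \eqref{critical} by $\theta$, we find
\begin{equation*}
\frac1{\theta p_\theta}+\frac{1-\kappa}c=1,\qquad \frac1{\theta q_\theta}+\frac{1+\kappa}c=1.
\end{equation*}
Therefore, for every $\Phi$ as in Lemma \ref{l:strichartz},
\begin{equation*}
\int_\Sigma\mathcal J\Phi\,d\sigma=\iint_{\Omega\times A}h\Phi\,dxdv\lesssim\mathcal N^{1/\theta}\|\Phi\|_{L^c(\sigma)}.
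\end{equation*}
It follows that $\|\mathcal J\|_{L^{2\theta}(\sigma)}\lesssim\mathcal N^{1/\theta}$.

Now let $f$ be compactly supported. Integrating the derivative of $|f|^{1/\theta}$ along a characteristic gives $|f|\leq(\mathcal J/\theta)^\theta$. A second application of Lemma \ref{l:strichartz}, with $c=2$, yields
\begin{equation*}
\|f\|_Z\lesssim\|\mathcal J^\theta\|_{L^2(\sigma)}\lesssim\mathcal N,\qquad\text{where }Z=L^{\frac2{1-\kappa}}_xL^{\frac2{1+\kappa}}_v.
\end{equation*}
Finally, \eqref{segment} and H\"older's inequality give
\begin{equation*}
\|f\|_{L^{p_1'}_xL^{q_1'}_v}\leq\|f\|_{X_0}^{\frac{1-\theta}\theta}\|f\|_Z^{\frac{2\theta-1}\theta}
\lesssim\|f\|_{X_0}^{2-2\theta}\|Tf\|_{X_1}^{2\theta-1}.\qedhere
\end{equation*}
\end{proof}

We can now prove the basic estimate.

\begin{thm}\label{t:estimate}
Let $1\leq p_0,q_0,p_1,q_1\leq\infty$ and let $\theta$ satisfy \eqref{G}. If $\theta=\frac12$, assume that none of the four exponents equals $1$. Then \eqref{main} holds for every compactly supported $f$ satisfying \eqref{bounds}, with a constant independent of the support.

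If \eqref{G} is replaced by \eqref{L} and $(n,\theta,q_\theta)\neq(2,1,2)$, the same conclusion holds with a constant depending on the diameter of the support.
\end{thm}

\begin{proof}
Note that \eqref{G} implies \eqref{L} and excludes $(n,\theta,q_\theta)=(2,1,2)$.

\emph{The case $\theta=\frac12$.} Here $\frac1{p_0}+\frac1{p_1}\leq1$ and $\frac1{q_0}+\frac1{q_1}\leq1$. As no exponent equals $1$, there are $1<p,q<\infty$ with $p\leq p_1$, $p'\leq p_0$, $q\leq q_1$ and $q'\leq q_0$. The result follows from \eqref{energy} and H\"older's inequality on the support of $f$. Under \eqref{G} we have $p=p_1$ and $p'=p_0$, so that the support in $x$ plays no role.

\emph{The case $\theta>\frac12$, with velocities in $A$.} Define $\kappa\in[0,\frac1n]$ by
\begin{equation*}
\kappa\Big(\theta-\frac12\Big)=\max\Big\{0,\frac1{p_\theta}-\frac12\Big\}.
\end{equation*}
By \eqref{L}, both relations in \eqref{critical} hold with $\leq$ in place of $=$. Their right-hand sides are smaller than $\theta$, so we can turn them into equalities by lowering $p_1$ and $q_1$ to values larger than $1$. By H\"older's inequality, the new norm of $Tf$ is controlled by the old one. Under \eqref{G} we have $\kappa=\frac1n$, the exponent $p_1$ is unchanged, and we take $\Omega=\R^n$. Otherwise, $\Omega$ is a ball containing the support of $f$ in $x$. Inserting \eqref{GN} into \eqref{energy}, with the new exponents, proves \eqref{main}.

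\emph{The case $\theta>\frac12$ in general.} We return to the original exponents and set
\begin{equation}\label{dyadic}
f_k(x,v)=f(x,2^{-k}v)\one_A(v),\qquad k\geq0.
\end{equation}
Then $\tilde f=\sum_k2^{-nk}\tilde f_k$, and
\begin{equation*}
\|f_k\|_{X_0}\leq2^{nk/q_0}\|f\|_{X_0},\qquad \|Tf_k\|_{X_1}\leq2^{k+nk/q_1}\|Tf\|_{X_1}.
\end{equation*}
The previous step gives
\begin{equation*}
\|\tilde f\|_{\Hh}\lesssim\sum_{k\geq0}2^{-k(n-\theta-n/q_\theta)}\|f\|_{X_0}^{1-\theta}\|Tf\|_{X_1}^\theta.
\end{equation*}
Since $\theta+\frac n{q_\theta}\leq1+\frac n2\leq n$, the series converges unless $(n,\theta,q_\theta)=(2,1,2)$.
\end{proof}

\begin{rema}
Theorem \ref{t:estimate} contains the estimate of \cite[Theorem 4.3]{al}. There, the four exponents have harmonic mean $2$, $1<p_i\leq q_i$, and $Tf$ also belongs to $L^r_xL^{r'}_v$ for some $\frac{2n}{n+1}<r\leq2$. For $0\leq\tau\leq1$, take $\theta=\frac{1+\tau}2$ and replace $X_1$ by the space lying between $X_1$ and $L^r_xL^{r'}_v$ with weights $\frac{1-\tau}{1+\tau}$ and $\frac{2\tau}{1+\tau}$. Then $\frac1{p_\theta}+\frac1{q_\theta}=1$. The quantity $\frac1{p_\theta}-\frac12-\frac{2\theta-1}{2n}$ is non-negative at $\tau=0$ and negative at $\tau=1$. So \eqref{G} holds for some $\tau$, and
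\begin{equation*}
\|\tilde f\|_{\Hh}^2\lesssim\big(\|f\|_{X_0}\|Tf\|_{X_1}\big)^{1-\tau}\|Tf\|_{L^r_xL^{r'}_v}^{2\tau}.
\end{equation*}
The two further inequalities between the exponents assumed in \cite{al} are not needed.
\end{rema}

\begin{rema}
The theorem also applies to $\partial_t+v\cdot\nabla_x$ in space dimension $d\geq1$, with $n=d+1$, the spaces $L^{p_i}_{t,x}L^{q_i}_v$, and the conclusion $\tilde f\in\Hh_{t,x}$. Indeed, it suffices to consider the stationary density $f(t,x,u'/u_0)\one_{\{1/4<u_0<1/2\}}$, with position $(t,x)$ and velocity $(u_0,u')$.
\end{rema}

\section{The optimal range of parameters}\label{s:range}

A finite, lower semicontinuous seminorm on a Banach space is continuous, by Baire's theorem. Hence, if \eqref{half} holds for all $f$ satisfying \eqref{bounds}, or for all such $f$ supported in a given compact set, then the same functions satisfy
\begin{equation}\label{additive}
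\|\tilde f\|_{\Hh}\leq C\big(\|f\|_{X_0}+\|Tf\|_{X_1}\big).
\end{equation}
We test this inequality on unions of thin slabs, a familiar type of example in velocity averaging. Fix a non-zero $\phi\in C_c^\infty(\{|x|<\frac12\})$. Since $|e^{ia\cdot\xi}-1|^2\leq2|a||\xi|$, we have
\begin{equation}\label{shift}
\|u\|_{\Hh}^2\geq\frac1{2|a|}\|u(\cdot+a)-u\|_{L^2}^2\qquad\text{for }u\in L^2,\ a\neq0.
\end{equation}

\begin{lem}\label{l:necessary}
Let $1\leq p_0,q_0,p_1,q_1\leq\infty$.
\begin{enumerate}
\item If $0\leq\theta\leq1$ and \eqref{main} holds uniformly for compactly supported $f$, then $\theta$ satisfies \eqref{G}.
\item If \eqref{additive} holds uniformly for compactly supported $f$, then some $\theta$ satisfies \eqref{G}.
\item If \eqref{additive} holds for all $f$ supported in $[-3,3]^n\times B$, then some $\theta$ satisfies \eqref{L}.
\end{enumerate}
\end{lem}

\begin{proof}
Write $v=(v_1,v')$. Given $\delta>0$, $0<w\leq1$ and distinct points $z_1,\dots,z_N\in2\mathbb Z^n$, set
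\begin{equation*}
M=\operatorname{diag}\Big(\frac\delta w,\delta,\dots,\delta\Big),\qquad
S_w=\Big\{|v_1|\leq\frac w2,\ \frac14<|v'|\leq\frac12\Big\},\qquad V=\frac{N}{\det M}=\frac{Nw}{\delta^n},
\end{equation*}
and
\begin{equation}\label{slabs}
f(x,v)=\one_{S_w}(v)\sum_{j=1}^N\phi(Mx-z_j).
\end{equation}
We have $|S_w|\approx w$, and $|Mv|\leq\delta$ on $S_w$. Moreover, $\tilde f$ and its translate by $\frac w\delta e_1$ have disjoint supports. By \eqref{shift}, it follows that
\begin{equation}\label{sizes}
\|f\|_{X_0}\lesssim V^{\frac1{p_0}}w^{\frac1{q_0}},\qquad
\|Tf\|_{X_1}\lesssim\delta V^{\frac1{p_1}}w^{\frac1{q_1}},\qquad
\|\tilde f\|_{\Hh}\gtrsim(\delta wV)^{\frac12}.
\end{equation}
If $\delta\geq1$ and $V\leq1$, the $z_j$ can be chosen in $M([-2,2]^n)$, and then $f$ is supported in $[-3,3]^n\times B$.

Take $\delta=\lambda^d$, $w=\lambda^{-b}$ and $N=\lfloor\lambda^m\rfloor$, with $\lambda\to\infty$. For $i=0,1$, the quotient of $(\delta wV)^{1/2}$ by $\delta^iV^{1/p_i}w^{1/q_i}$ is comparable to $\lambda^{\ell_i(d,b,m)}$, where
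\begin{equation*}
\ell_\theta(d,b,m)=\Big(\frac12-\theta\Big)d+\Big(\frac1{p_\theta}-\frac12\Big)(nd+b-m)+\Big(\frac1{q_\theta}-\frac12\Big)b.
\end{equation*}
Note that $\ell_\theta=(1-\theta)\ell_0+\theta\ell_1$. The available parameters form the convex cone
\begin{align*}
\mathcal C&=\{d\in\R,\ b\geq0,\ m\geq0\}&&\text{in cases (1) and (2)},\\
\mathcal C&=\{d\geq0,\ b\geq0,\ 0\leq m\leq nd+b\}&&\text{in case (3)}.
\end{align*}
In case (1), we obtain directly that $\ell_\theta\leq0$ on $\mathcal C$. In cases (2) and (3), we obtain that the convex cone $(\ell_0,\ell_1)(\mathcal C)\subset\R^2$ does not meet the open positive quadrant. Separating these two sets by a line gives $\theta\in[0,1]$ such that $\ell_\theta\leq0$ on $\mathcal C$.

For the first cone, evaluating $\ell_\theta$ at $(\pm1,0,0)$, $(1,0,n)$ and $(0,1,0)$ gives \eqref{G}. For the second one, evaluating it at $(1,0,0)$, $(1,0,n)$, $(0,1,0)$ and $(0,1,1)$ gives \eqref{L}.
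\end{proof}

The next two theorems are our main results. On the whole space, there is one further obstruction, namely the solutions of $Tf=0$.

\begin{thm}\label{t:global}
Let $1<p_0,q_0,p_1,q_1<\infty$. Every $f$ satisfying \eqref{bounds} has $\tilde f\in\Hh$ if and only if $\frac{q_0}{p_0}\geq\frac{n-1}n$ and some $\theta$ satisfies \eqref{G}.

More precisely, under these conditions, \eqref{main} holds for all such $f$.
\end{thm}

\begin{proof}
\emph{Sufficiency.} The integral \eqref{J} is finite on almost every characteristic. For $\theta=\frac12$, this is because $\iint|f||Tf|\,dxdv<\infty$ by H\"older's inequality. For $\theta>\frac12$, it follows from Lemma \ref{l:GN}, applied to each function \eqref{dyadic} with $\kappa=\frac1n$ and $\Omega=\R^n$, after lowering $q_1$. Lemma \ref{l:approx} in the appendix then approximates $f$ in $L^1_{\rm loc}$ by compactly supported densities, without increasing $|f|$ or $|Tf|$. Theorem \ref{t:estimate} and lower semicontinuity give \eqref{main}.

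\emph{Necessity.} The inequality \eqref{additive} holds, so Lemma \ref{l:necessary} provides $\theta$. Suppose that $\frac{q_0}{p_0}<\frac{n-1}n$, and let
\begin{equation*}
F(x,v)=\one_{\{|\pi_vx|\leq1\}}\one_B(v).
\end{equation*}
Then $TF=0$ and $\|F(x,\cdot)\|_{L^{q_0}}\lesssim(1+|x|)^{-(n-1)/q_0}$, so that $F\in X_0$. As $\tilde F$ is not constant, $0<\|\tilde F\|_{\Hh}<\infty$. Applying \eqref{additive} to $F(\lambda x,v)$ gives $\lambda^{(1-n)/2}\lesssim\lambda^{-n/p_0}$ for all $\lambda>0$, whence $p_0=\frac{2n}{n-1}>2$.

Now apply \eqref{additive} to $\sum_{j=1}^NF(x-jRe_1,v)$ and let $R\to\infty$. The left-hand side tends to $N^{1/2}\|\tilde F\|_{\Hh}$ and the right-hand side to $CN^{1/p_0}\|F\|_{X_0}$. This is absurd for large $N$.
\end{proof}

\begin{thm}\label{t:local}
Let $1<p_0,q_0,p_1,q_1<\infty$. Every compactly supported $f$ satisfying \eqref{bounds} has $\tilde f\in\Hh$ if and only if some $\theta$ satisfies \eqref{L} with $(n,\theta,q_\theta)\neq(2,1,2)$.
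\end{thm}

\begin{proof}
Sufficiency is part of Theorem \ref{t:estimate}. Conversely, suppose that \eqref{additive} holds for densities supported in $[-3,3]^n\times B$. By Lemma \ref{l:necessary}, it remains to exclude the situation where $n=2$, $q_1=2$, and $\theta=1$ is the only solution of \eqref{L}.

In that situation $p_1\geq2$. Since no $\theta$ slightly smaller than $1$ satisfies \eqref{L}, we must have
\begin{equation*}
q_0<2\qquad\text{or}\qquad\Big(p_1=2\ \text{ and }\ \frac1{p_0}+\frac1{q_0}>1\Big).
\end{equation*}
Consider \eqref{slabs} with $\delta=1$. Take $N=\lfloor1/w\rfloor$ in the first case and $N=1$ in the second. With $E=(wV)^{1/2}$, the bounds \eqref{sizes} become, as $w\to0$,
\begin{equation*}
\|f\|_{X_0}=o(E),\qquad\|Tf\|_{X_1}\lesssim E,\qquad\|\tilde f\|_{\Hh}\gtrsim E.
\end{equation*}
For an integer $J\geq1$, let $f^J(x,v)=\sum_{k=0}^{J-1}4^kf(x,2^kv)$. Its velocity average is $J\tilde f$. The sets $2^{-k}S_w$ are disjoint and $q_1=2$, so $\|Tf^J\|_{X_1}=J^{1/2}\|Tf\|_{X_1}$. Also, $\|f^J\|_{X_0}\leq C_J\|f\|_{X_0}$. Applying \eqref{additive} to $f^J$, dividing by $E$ and letting $w\to0$, we get $J\lesssim J^{1/2}$, which fails for large $J$.
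\end{proof}

\begin{rema}
When $X_0=X_1=L^p_xL^q_v$, Theorem \ref{t:global} gives the exact range $\frac{2n}{n+1}\leq p\leq2$, $q\geq p'$.

Observe also that a harmonic mean equal to $2$ is not sufficient by itself. If, in addition, $\frac1{p_1}+\frac1{q_1}>1$, then \eqref{L} forces $\theta=\frac12$, and hence $X_1=X_0'$.
\end{rema}

\section{Endpoints of the duality principle}\label{s:end}

For $\theta>\frac12$, Theorem \ref{t:estimate} and Lemma \ref{l:necessary} already treat all exponents in $[1,\infty]$. For $\theta=\frac12$, it remains to consider the cases where one exponent equals $1$.

\begin{thm}\label{t:end}
Let $1\leq p_0,q_0,p_1,q_1\leq\infty$ with $\frac1{p_0}+\frac1{p_1}=1$. If one of $p_1$, $q_0$, $q_1$ equals $1$, then \eqref{main} fails for $\theta=\frac12$, even among densities with a fixed compact support.

Moreover, for $p=1$ and for $p=\infty$, there exists $f\in L^p_{x,v}$ with $Tf\in L^{p'}_{x,v}$ and $\tilde f\notin\Hh$.
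\end{thm}

\begin{proof}
Since $B$ has finite measure, we may assume that the exponents in $v$ which are not required to be $1$ are infinite.

\emph{The case $p_1=1$.} Let $f=u_\epsilon(x)\one_B(v)$, where $u_\epsilon$ is a mollification of the indicator function of the unit ball. Then $\|f\|_{L^\infty}$ and $\|Tf\|_{L^1_xL^\infty_v}$ stay bounded as $\epsilon\to0$. However, $\|\tilde f\|_{\Hh}\to\infty$, because this indicator function is not in $\Hh$.

\emph{The case $q_0=1$.} For small $w>0$, let
\begin{equation*}
f(x,v)=\phi\Big(\frac{x_1}w,x'\Big)\frac1{|v_1|}\one_{\{w<|v_1|<1/2\}}\one_{\{|v'|<1/2\}}.
\end{equation*}
Then $|Tf|\lesssim1/w$, and the support in $x$ has measure $O(w)$. Hence
\begin{equation*}
\|f\|_{L^{p_0}_xL^1_v}\|Tf\|_{L^{p_1}_xL^\infty_v}\lesssim w^{\frac1{p_0}}|\log w|\cdot w^{\frac1{p_1}-1}=|\log w|.
\end{equation*}
On the other hand, \eqref{shift} with $a=we_1$ gives $\|\tilde f\|_{\Hh}^2\gtrsim|\log w|^2$.

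\emph{The case $q_1=1$.} We superpose square waves whose jumps lie in disjoint sets. Let $J\geq16$ be an even integer, and let $h$ be the $1$-periodic function given on $[0,1]$ by
\begin{equation*}
h(s)=\max\big\{0,\min\{1,Js,J(\tfrac12-s)\}\big\}.
\end{equation*}
Let $\Lambda$ be a large multiple of $J$. Put $E_1=[0,1]$, and let $E_{k+1}$ be the closure of $\{s\in E_k:h'(\Lambda^ks)=0\}$. By induction, $E_k$ is a union of intervals $[m\Lambda^{-k},(m+1)\Lambda^{-k}]$ with $m\in\mathbb Z$, and $|E_k|=(1-2/J)^{k-1}\geq\frac1{16}$ for $k\leq J$. The functions $u_k(s)=\one_{E_k}(s)h(\Lambda^ks)$ are therefore Lipschitz, with
\begin{equation*}
0\leq u_k\leq1,\qquad|u_k'|\leq J\Lambda^k\one_{E_k\setminus E_{k+1}}\quad\text{a.e.}
\end{equation*}
Fix a non-zero $\chi\in C_c^\infty(\R^{n-1})$, put $a_k=\Lambda^{-k/2}$, and define
\begin{equation*}
f(x,v)=\chi(x')\one_{\{|v'|<1/2\}}\sum_{k=1}^Ju_k(x_1)\one_{\{a_k<v_1<2a_k\}}.
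\end{equation*}
Then $|f|\lesssim1$ and $\int|Tf|\,dv\lesssim\sum_k(a_k^2|u_k'|+a_k)\lesssim J$. Thus $\|f\|_{L^{p_0}_xL^\infty_v}\|Tf\|_{L^{p_1}_xL^1_v}\lesssim J$.

The average is a constant multiple of $\chi(x')U(x_1)$, where $U=\sum_ka_ku_k$. Write $\Delta_su=u(\cdot+s)-u$, and let $s\in I_k:=[\frac2J\Lambda^{-k},\frac14\Lambda^{-k}]$. In each period contained in $E_k$, we have $\Delta_su_k=-1$ on an interval of length $s-\Lambda^{-k}/J\geq s/2$. Hence
\begin{equation*}
a_k^2\|\Delta_su_k\|_{L^2}^2\geq\frac s{32}.
\end{equation*}
Using $\|\Delta_su_j\|_{L^2}\leq2$ for $j>k$, and $\|\Delta_su_j\|_{L^2}\leq sJ\Lambda^j$ for $j<k$, we also find
\begin{equation*}
a_j\|\Delta_su_j\|_{L^2}\leq2J\Lambda^{-|j-k|/2}s^{1/2}\qquad(j\neq k).
\end{equation*}
If $\Lambda$ is large enough in terms of $J$, it follows that $\|\Delta_sU\|_{L^2}^2\geq s/64$ on each of the disjoint intervals $I_1,\dots,I_J$. Since $|\xi|\geq|\xi_1|$, we conclude that
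\begin{equation*}
\|\tilde f\|_{\Hh}^2\gtrsim\int_0^\infty\|\Delta_sU\|_{L^2}^2\frac{ds}{s^2}\gtrsim J\log\frac J8.
\end{equation*}
Letting $J\to\infty$ disproves \eqref{main}.

\emph{The last assertion.} It suffices to disprove \eqref{additive}. For $p=\infty$, the first example does so. For $p=1$, applying \eqref{additive} to $f(\lambda x,v)$ with $\lambda^{n+1}=\|f\|_{L^1}/\|Tf\|_{L^\infty}$ would give \eqref{main} with $\theta=\frac12$, which contradicts the second example.
\end{proof}

\begin{rema}
For $p=\infty$, the density can be taken compactly supported. Consequently, the question raised in \cite{al} on the $\Hh_{\rm loc}$ regularity of averages for the renormalized Boltzmann equation cannot be answered positively using only a bounded density and an integrable source.
\end{rema}

\section{Reduction to the plane}\label{s:plane}

We finish with the gain of almost half a derivative in $L^p$. In dimension two, Ars\'enio and Masmoudi \cite{am}, building on \cite{jv}, proved that $f,Tf\in L^p_xL^2_v$ implies $\tilde f\in W^{s,p}$ whenever $\frac43\leq p\leq2$ and $0\leq s<\frac12$ (see also the restatement in \cite[Theorem 5]{jlt}). The same result holds in all dimensions. In particular, it holds at the exponent $p=\frac{2n}{n+1}$ singled out in \cite{am}.

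\begin{thm}\label{t:plane}
Let $n\geq2$, $\frac43\leq p\leq2$ and $f,Tf\in L^p(\R^n_x;L^2(\R^n_v))$. Then $\tilde f\in W^{s,p}(\R^n)$ for all $0\leq s<\frac12$.
\end{thm}

\begin{proof}
Fix $0<s<\frac12$, and let $\Delta_hu=u(\cdot+he_1)-u$. By the two-dimensional result and the closed graph theorem, every planar density $F$ satisfies
\begin{equation}\label{planar}
\|\Delta_h\tilde F\|_{L^p(\R^2)}\lesssim|h|^s\big(\|F\|_{L^p_xL^2_v}+\|TF\|_{L^p_xL^2_v}\big).
\end{equation}
For $n\geq3$, write $v=(v_1,r\omega)$ with $r>0$ and $\omega\in S^{n-2}$. Set
\begin{equation*}
\rho_\omega(x)=\iint f(x,v)\,r^{n-2}drdv_1,\qquad
G(x,\omega)^2=\iint\big(|f|^2+|Tf|^2\big)(x,v)\,r^{n-2}drdv_1,
\end{equation*}
so that $\tilde f=\int\rho_\omega\,d\omega$.

Let $P_\omega$ be the plane spanned by $e_1$ and $(0,\omega)$. A characteristic with velocity in $P_\omega$ stays in a translate of $P_\omega$. Thus, for almost every $\omega$ and almost every such translate, the restriction of $r^{n-2}f$ is a planar density with velocity $(v_1,r)$, source $r^{n-2}Tf$ and average $\rho_\omega$. We apply \eqref{planar}, use $r\leq1$, and integrate the $p$-th power over the translates. This gives
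\begin{equation*}
\|\Delta_h\rho_\omega\|_{L^p(\R^n)}\lesssim|h|^s\|G(\cdot,\omega)\|_{L^p(\R^n)}.
\end{equation*}
Since $1\leq p\leq2$ and $S^{n-2}$ has finite measure, integration in $\omega$ yields
\begin{equation*}
|h|^{-s}\|\Delta_h\tilde f\|_{L^p}\lesssim\|G\|_{L^p_{x,\omega}}\lesssim\|G\|_{L^p_xL^2_\omega}\leq\|f\|_{L^p_xL^2_v}+\|Tf\|_{L^p_xL^2_v}.
\end{equation*}
The same bound holds in every coordinate direction, and $\tilde f\in L^p$. Hence $\tilde f\in B^s_{p,\infty}$ for all $0<s<\frac12$, which proves the theorem.
\end{proof}

In conclusion, the $\Hh$ regularity of averages is now characterized for all pairs of reflexive mixed Lebesgue spaces. We do not know whether \eqref{main} holds when $\theta=\frac12$, $(p_0,p_1)=(1,\infty)$, $q_0,q_1>1$ and $\frac1{q_0}+\frac1{q_1}\leq1$. Nor do we claim that the exponent $\frac43$ in Theorem \ref{t:plane} is optimal. The classification for targets $\dot W^{s,r}$ with $r\neq2$, also asked for in \cite{al}, is not settled here.

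\appendix

\section{Approximation by compactly supported densities}

Cutting off in $x$ creates a source term which need not be small in $X_1$. We therefore truncate the values of $f$, and then discard entire characteristics.

\begin{lem}\label{l:approx}
Let $1<p_0,q_0<\infty$ with $\frac{q_0}{p_0}\geq\frac{n-1}n$. Let $f\in X_0$ with $Tf\in L^1_{\rm loc}$, and suppose that, for some $0<\theta\leq1$, the integral \eqref{J} is finite on almost every characteristic. Then $f$ is the limit in $L^1_{\rm loc}$ of compactly supported densities $f^k$ such that $|f^k|\leq|f|$ and $|Tf^k|\leq|Tf|$.
\end{lem}

\begin{proof}
On almost every characteristic, $|f|^{1/\theta}$ has finite total variation, so $|f|$ has limits as $t\to\pm\infty$. We claim that these limits vanish almost everywhere.

Suppose otherwise, say as $t\to+\infty$. Then there are $\gamma>0$ and $\Gamma\subset\Sigma$ of positive measure such that $|y|\leq1/\gamma$ and $|v|\geq\gamma$ on $\Gamma$, and $|f|\geq\gamma$ on
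\begin{equation*}
S=\{(y+tv,v):(y,v)\in\Gamma,\ t\geq1/\gamma\}.
\end{equation*}
For large $R$, the part of $S$ lying over the shell $\{R<|x|\leq2R\}$ has measure $\gtrsim R$. Over this shell, each fibre $S_x=\{v:(x,v)\in S\}$ has measure $\lesssim R^{1-n}$, because $|\pi_vx|\leq1/\gamma$ on $S$. Therefore $|S_x|\gtrsim R^{1-n}$ on a subset of the shell of measure $\gtrsim R^n$. It follows that
\begin{equation*}
\int_{R<|x|\leq2R}\|f(x,\cdot)\|_{L^{q_0}}^{p_0}\,dx\gtrsim R^{n-(n-1)p_0/q_0}\geq1
\end{equation*}
for all large $R$. This contradicts $f\in X_0$ and proves the claim.

Now let $f_\epsilon=\operatorname{sign}(f)\,(|f|-\epsilon)_+$. Then $|f_\epsilon|\leq|f|$ and $|Tf_\epsilon|\leq|Tf|$. By the claim, $f_\epsilon$ has compact support on almost every characteristic. Let $\Gamma_{\epsilon,R}\subset\Sigma$ be the set of characteristics on which $f_\epsilon$ vanishes for $|x|>R$. The density $f_\epsilon\one_{\Gamma_{\epsilon,R}}$ is compactly supported, and
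\begin{equation*}
T(f_\epsilon\one_{\Gamma_{\epsilon,R}})=\one_{\Gamma_{\epsilon,R}}Tf_\epsilon.
\end{equation*}
By dominated convergence, it tends to $f_\epsilon$ in $L^1_{\rm loc}$ as $R\to\infty$, and $f_\epsilon$ tends to $f$ in $L^1_{\rm loc}$ as $\epsilon\to0$. A diagonal sequence gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a15} D. Ars\'enio, \emph{Recent progress in velocity averaging}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (2015), Expos\'e I, 17 pp.

\bibitem{al} D. Ars\'enio and N. Lerner, \emph{An energy method for averaging lemmas}, Pure Appl. Anal. \textbf{3} (2021); arXiv:2006.16058. Theorem numbers refer to the arXiv version.

\bibitem{am} D. Ars\'enio and N. Masmoudi, \emph{Maximal gain of regularity in velocity averaging lemmas}, Anal. PDE \textbf{12} (2019), 333--388.

\bibitem{bbi} J. Bennett, N. Bez and M. Iliopoulou, \emph{Flow monotonicity and Strichartz inequalities}, arXiv:1406.3577.

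\bibitem{cp} F. Castella and B. Perthame, \emph{Estimations de Strichartz pour les \'equations de transport cin\'etique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{322} (1996), 535--540.

\bibitem{christ} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. \textbf{33} (1984), 891--910.

\bibitem{drury} S. W. Drury, \emph{Generalizations of Riesz potentials and $L^p$ estimates for certain $k$-plane transforms}, Illinois J. Math. \textbf{28} (1984), 495--512.

\bibitem{glps} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.

\bibitem{jlt} P.-E. Jabin, H.-Y. Lin and E. Tadmor, \emph{Commutator method for averaging lemmas}, arXiv:2003.05047.

\bibitem{jv} P.-E. Jabin and L. Vega, \emph{A real space method for averaging lemmas}, J. Math. Pures Appl. \textbf{83} (2004), 1309--1351.

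\bibitem{zhu} Y. Zhu, \emph{Averaging lemmas and hypoellipticity}, arXiv:2312.03398.

\end{thebibliography}

\end{document}
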